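\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}

\title{Lax dynamics in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
The motion of the Lax eigenvalues of a perturbed Toda chain is determined rigorously for a large number $N$ of particles, with thermal initial data and nearest-neighbor perturbations of any strength. On times of order $1/N$, the eigenvalue gas introduced by Lepri converges to an ideal gas of hard points, with explicit density and velocity distribution. On longer times each eigenvalue diffuses, with a coefficient proportional to $|\varepsilon|/N$ for a weak perturbation $\varepsilon$. On times of order one it follows a Gaussian process. The individual Toda actions lose memory in a time of order $1/(N|\varepsilon|)$, so they are not adiabatic invariants. The invariant density of states, which simulations had identified with the thermal Toda one, is shown to be close to it but different.
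}

\begin{document}
\maketitle

\section{Introduction}
When an integrable system is perturbed, its constants of motion start to drift, and this drift sets the pace of thermalization. With few degrees of freedom, a weak perturbation leaves all of them slow. With many, one has to ask which of them remain slow as the size grows at fixed energy density.

The usual testing ground is the Toda lattice, whose constants of motion are the eigenvalues of a Lax matrix $L$ \cite{flaschka}. At positive temperature $L$ is a random matrix with a known Density Of States (DOS) $\rho_{th}$ \cite{spohn}. The localization of its eigenvectors underlies the rigorous theory of Toda quasiparticles \cite{aggarwal}, and the fluctuations and hydrodynamics of the lattice have recently been derived \cite{nicoletti}. In all these works the eigenvalues do not move.

For perturbed chains, such as that of Fermi, Pasta, Ulam and Tsingou (FPUT), simulations show a slow drift of the Toda integrals \cite{benettin,goldfriend}. Grava, Maspero, Mazzuca and Ponno \cite{gmmp} proved that each trace $\mathrm{tr}\,L^k$ is an adiabatic invariant at low temperature, uniformly in $N$. They asked whether the same holds for the actions and the spectral gaps.

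Lepri \cite{lepri} proposed to follow the eigenvalues themselves. He derived exact equations for them, similar to those of the Pechukas-Yukawa (PY) gas \cite{py} but not closed. In simulations he observed nearly elastic collisions, and an invariant DOS indistinguishable from $\rho_{th}$ for the perturbations he tested.

In this Letter, this Lax dynamics is solved for $N\to\infty$, at equilibrium, on all time scales from $1/N$ to order one. The solution proves that the collisions become exactly elastic and determines the invariant measure. It also answers the question of Ref.~\cite{gmmp} in the negative for individual actions and gaps, in the ensemble at fixed pressure.

At a single time, Poisson statistics of localized spectra is classical \cite{minami}, and it is known for Jacobi matrices close to the present ones \cite{nakano}. Level velocities in localized systems were studied in Ref.~\cite{fyodorov}. The idea that Poissonian spectra correspond to a nearly ideal PY gas appears heuristically in Ref.~\cite{braun}. What is added here is the convergence of the trajectories, for a matrix driven by a nonlinear many-body flow.

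Consider a ring of $N$ particles with energy $\sum_j[\frac12p_j^2+\Phi(r_j)]$, where $r_j$ are the stretches, so that
\begin{equation}
\dot r_j=p_{j+1}-p_j,\qquad \dot p_j=\Phi'(r_j)-\Phi'(r_{j-1}).
\label{eom}
\end{equation}
Toda's model is $\Phi=e^{-r}$. Let $a_j=e^{-r_j/2}$. With indices modulo $N$, the nonzero entries of the Lax pair are $L_{jj}=p_j$, $L_{j,j+1}=L_{j+1,j}=a_j$ and $B_{j+1,j}=-B_{j,j+1}=a_j/2$. Then Eqs.~(\ref{eom}) read
\begin{equation}
\dot L=[B,L]+U,\qquad U=\mathrm{diag}(u_j),
\label{lax}
\end{equation}
where $u_j=w(r_j)-w(r_{j-1})$ and $w=\Phi'+e^{-r}$. The eigenvalues are labeled as $\lambda_1\le\dots\le\lambda_N$. A simple one, with normalized eigenvector $\psi_\alpha$, has the level velocity
\begin{equation}
v_\alpha\equiv\dot\lambda_\alpha=\sum_ju_j\psi_\alpha(j)^2 .
\end{equation}
The number of eigenvalues of $L(t)$ not exceeding $E$ is denoted by $\cN(E,t)$.

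\section{Equilibrium states}
The initial data are drawn from the Gibbs state of the perturbed chain, at inverse temperature $\beta$ and pressure $P$. All variables are then independent. The $p_j$ have the centered Gaussian density $\varphi$ of variance $1/\beta$, and the $r_j$ have the law $\nu(dr)\propto e^{-\beta[\Phi(r)+Pr]}dr$. Averages are written $\av{\cdot}$.

With $M(r)=1+r^2+e^{-r}$, it is assumed throughout that:
\begin{itemize}
\item $\Phi$ is $C^2$ and $|\Phi''|\le CM^\kappa$ for some $\kappa\ge1$;
\item $\Phi(r)+Pr$ is bounded below;
\item all moments of $M$ under $\nu$ are finite.
\end{itemize}
The flow (\ref{eom}) conserves volume, energy and total stretch. It is therefore global and leaves the Gibbs state invariant. The perturbation is called \emph{nontrivial} if $\Phi-e^{-r}$ is not affine, that is, if $U$ does not vanish identically.

\section{Examples}
The assumptions hold for the Morse chain $\Phi=(e^{-r/2}-\varepsilon)^2$ with $P>0$, for which $w=\varepsilon e^{-r/2}$. They also hold for every FPUT polynomial of even degree with positive leading coefficient.

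The other model simulated in Ref.~\cite{lepri} has alternating couplings $1+(-1)^j\varepsilon$, with $|\varepsilon|<1$. Theorems 1--3 below and their proofs apply to it if all rings have even size and all local averages are taken over both parities of the origin.

\section{Quasiparticles}
The parameters of the limit are read from a single quasiparticle of the infinite chain. Fix $E\in\mathbb R$. Let $\psi^{(n)}$ solve $(L-E)\psi^{(n)}=0$ at the sites $0<|j|\le n$, with $\psi^{(n)}(0)=1$ and $\psi^{(n)}(\pm(n+1))=0$. It is shown below that $\psi^{(n)}$ converges almost surely to an exponentially decaying $\psi$. Set
\begin{equation}
\begin{split}
p^*&=E-a_0\psi(1)-a_{-1}\psi(-1),\\
v^*&=\sum_ju_j\psi(j)^2\Big/\sum_j\psi(j)^2 .
\end{split}
\label{star}
\end{equation}
Thus $p^*$ is the value of $p_0$ that would make $\psi$ an eigenvector, and $v^*$ would be its level velocity. Define a measure $m_E$ on velocities by
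\begin{equation}
\int f(v)\,m_E(dv)=\av{\varphi(p^*)f(v^*)},
\label{mE}
\end{equation}
and let
\begin{equation}
\rho(E)=\av{\varphi(p^*)},\qquad \sigma(E)=\av{\varphi(p^*)|v^*|}.
\label{rhosigma}
\end{equation}
These turn out to be the DOS and the rate per site at which levels cross $E$. Clearly $\rho>0$. It will be shown that $\sigma(E)>0$ at every $E$ for any nontrivial perturbation.

For a weak perturbation $\Phi=e^{-r}+\varepsilon W$ with $W$ not affine, it will also be shown that
\begin{equation}
\sigma(E)=|\varepsilon|\,\sigma_1(E)+o(\varepsilon),\qquad \sigma_1(E)>0.
\label{weak}
\end{equation}
Here $\sigma_1$ is given by Eq.~(\ref{rhosigma}) in the Toda state, with $W'$ in place of $w$. Equation (\ref{weak}) presupposes that $\nu$ tends to the Toda law in total variation, with bounded moments of $M$, as it does for the Morse chain.

\section{Lax dynamics}
The limiting object is the hard-point gas of Jepsen and Harris \cite{harris}. Draw a Poisson process of pairs $(x,v)$ with intensity $dx\,m_E(dv)$, and consider the straight lines $x+v\tau$. Exchange the labels of two lines whenever they cross. This gives ordered continuous paths $y_k(\tau)$, $k\in\mathbb Z$, numbered so that $y_0(0)\le0<y_1(0)$. They describe equal masses that collide elastically.

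In Theorems 1--3, $E$ is any fixed real number and $N\to\infty$. The label $\alpha=\cN(E,0)$ is that of the last eigenvalue below $E$ at time zero.

\medskip\noindent\textbf{Theorem 1 (ideal gas).}
\emph{Any finite family of the paths
\begin{equation}
y^N_k(\tau)=N\,[\lambda_{\alpha+k}(\tau/N)-E]
\end{equation}
converges in law to the corresponding family $y_k(\tau)$, in the uniform topology on bounded intervals of $\tau\ge0$.}

\medskip\noindent\textbf{Theorem 2 (diffusion).}
\emph{The following limits hold for finite-dimensional distributions.}

\emph{(a) If $\eta\to0$ and $N\eta\to\infty$, then $\sqrt{N/\eta}\,[\lambda_\alpha(\eta\tau)-\lambda_\alpha(0)]$ converges to a Brownian motion of variance $\sigma\tau/\rho^2$.}

\emph{(b) The process $\sqrt N\,[\lambda_\alpha(t)-\lambda_\alpha(0)]$ converges to a centered Gaussian process with stationary increments. Its variance is $\sigma t/\rho^2+o(t)$ as $t\downarrow0$.}

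\medskip
In the whole window $1/N\ll t\ll1$, an eigenvalue thus diffuses with the coefficient
\begin{equation}
D(E)=\frac{\sigma(E)}{2N\rho(E)^2}.
\label{D}
\end{equation}
By Eq.~(\ref{weak}), $D$ is of \emph{first} order in $|\varepsilon|$.

To describe the actions, define the discriminant $\Delta$ by $\det(\lambda-L)=[\Delta(\lambda)-2]\prod_ja_j$. The $\alpha$th spectral gap is the part of $[\lambda_\alpha,\lambda_{\alpha+1}]$ where $|\Delta|>2$. Up to a choice of normalization, the Toda action is \cite{fm}
\begin{equation}
I_\alpha=\frac1\pi\int_{\text{gap }\alpha}\operatorname{arccosh}\frac{|\Delta(\lambda)|}{2}\,d\lambda .
\label{action}
\end{equation}
The inverse localization length is given by the Thouless formula \cite{thouless},
\[
\gamma(E)=\int\log|E-\lambda|\,\rho(\lambda)\,d\lambda-\av{\log a_0}.
\]

\medskip\noindent\textbf{Theorem 3 (actions).}
\emph{One has $\gamma(E)>0$. Let $g=y_1-y_0$. In the sense of finite-dimensional distributions, $N$ times the length of the $\alpha$th gap at time $\tau/N$ converges to $g(\tau)$, and $I_\alpha(\tau/N)$ converges to $\gamma g(\tau)/\pi$. For a nontrivial perturbation and $\tau\to\infty$, $g(\tau)$ becomes independent of $g(0)$ and exponentially distributed with mean $1/\rho$.}

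\medskip
Each action is therefore of order one and is renewed on the collision time $1/(N\sigma)$, however weak the perturbation. This is the behavior of a typical label, since an average over $E$ is an average over labels weighted by their spacings.

\medskip\noindent\textbf{Theorem 4 (invariant DOS).}
\emph{The DOS is the function $\rho$ of Eq.~(\ref{rhosigma}).}

\emph{(a) Let $\rho_{th}$ and $\nu_{th}$ refer to the Toda chain at the same $\beta$ and any pressure. The distribution functions of $\rho$ and $\rho_{th}$ differ at most by the total variation distance between $\nu$ and $\nu_{th}$. However, $\rho\ne\rho_{th}$ for every nontrivial perturbation.}

\emph{(b) For the Morse chain with $\beta=1$ and small $\varepsilon\neq0$, $\rho$ is not the thermal Toda DOS of any temperature and pressure. Exactly one such DOS has the same second and fourth moments as $\rho$, and the sixth moments then differ by}
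\begin{equation}
\mu_6-\mu_6^{th}=-\varepsilon\,\frac{\Gamma(P+\frac12)}{\Gamma(P)}\,\frac{1+6P}{2+8P}+O(\varepsilon^2).
\label{mismatch}
\end{equation}

\medskip
For $P=1$ the leading term in Eq.~(\ref{mismatch}) is about $-0.62\,\varepsilon$, against $\mu_6=165$ at $\varepsilon=0$. So small a deviation is consistent with the agreement reported in Ref.~\cite{lepri}.

The proofs occupy the rest of the Letter. As in the static theory \cite{minami}, the ring is cut into small independent pieces. Each piece is then closed into a ring with its own stationary Hamiltonian motion, and the main task is to bound the resulting error uniformly in $N$.

\section{Localization}
Below, $C$ and $c$ are positive constants that do not depend on the size of the ring. Let $A$ be a real symmetric $k\times k$ matrix with fixed off-diagonal entries and independent diagonal entries of density $\varphi$. Let $G=(A-E)^{-1}$, and let $\cN_I$ count the eigenvalues of $A$ in an interval $I$. The Wegner, Minami and fractional-moment bounds \cite{minami,aw} are
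\begin{gather}
\av{\cN_I}\le Ck|I|,\qquad \av{\cN_I(\cN_I-1)}\le Ck^2|I|^2,\label{wegner}\\
\av{|G(i,j)|^{1/3}}\le C,\label{apriori}
\end{gather}
with $C$ depending only on $\beta$. By conditioning on the stretches and by stationarity, they apply to every principal submatrix of $L(t)$. The next estimate follows the method of Kunz and Souillard \cite{ks}.

\medskip\noindent\textbf{Lemma 1.}
\emph{The resolvent $G_m$ of the open chain $1,\dots,m$ satisfies $\av{|G_m(1,k)|^{1/3}}\le Ce^{-ck}$, uniformly in $E$ and $m\ge k$.}

\emph{Proof.} Put $x_m=p_m-E$ and $x_i=p_i-E-a_i^2/x_{i+1}$. Gaussian elimination gives
\[
|G_m(1,k)|=\frac1{|x_1|}\prod_{j=2}^k\frac{a_{j-1}}{|x_j|}.
\]
Let $f_i$ be the density of $x_i$ weighted by the factors with $i<j\le k$. Then $\|f_k\|_2\le\|\varphi\|_2$. The change of variable $z=-a_i^2/x_{i+1}$ shows that $f_i$ is a translate of $\cK\av{R_a}f_{i+1}$. Here $\cK$ is convolution with $\varphi$, and $R_af(z)=(a/|z|)f(-a^2/z)$ is unitary on $L^2(\mathbb R)$. Translations commute with $\cK$, so two steps multiply the norm by at most $\av{\|\cK R_a\cK\|}$.

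This number is less than one, because $\|\cK R_a\cK\|<1$ for each $a$. Indeed, if $\|h_n\|_2\le1$ and $\|\cK h_n\|_2\to1$, the Fourier transform of $h_n$ concentrates at zero. Then $h_n$ and $\cK h_n$ tend to zero in $L^2(-a,a)$. If $\|\cK R_a\cK h_n\|_2\to1$, it follows that both $\cK h_n$ and $R_a\cK h_n$ tend to zero in $L^2(-a,a)$. But $R_a$ exchanges the inside and the outside of this interval, so $\|\cK h_n\|_2\to0$, a contradiction.

Hence $\|f_1\|_2\le Ce^{-ck}$, and
\[
\Big\langle\frac{|G_m(1,k)|}{1+1/|x_1|}\Big\rangle=\int\frac{f_1(x)\,dx}{1+|x|}\le Ce^{-ck}.
\]
Since $x_1$ has a bounded density, $\av{(1+1/|x_1|)^{1/2}}\le C$. H\"older's inequality concludes. \hfill$\square$

\medskip
Call $Y$ \emph{exponentially small} if $\Pr(|Y|>e^{-cn})\le Ce^{-cn}$. By Markov's inequality, this property survives multiplication by a variable with a fractional moment that is polynomially bounded in $n$. For $k\le n<m$, the resolvent identity gives
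\begin{equation}
G_m(1,k)-G_n(1,k)=-G_m(1,n+1)\,a_n\,G_n(n,k),
\label{resolvent}
\end{equation}
so this difference is exponentially small. The mirror statements hold at the other end of the chain.

\section{Level velocities}
The next lemma gives the one-particle distribution of the gas.

\medskip\noindent\textbf{Lemma 2.}
\emph{There are measures $m_{N,\lambda}$, with each moment bounded uniformly in $N$ and $\lambda$, such that
\begin{equation}
\Big\langle\sum_\alpha f(\lambda_\alpha,v_\alpha)\Big\rangle=N\int d\lambda\int f(\lambda,v)\,m_{N,\lambda}(dv).
\label{kac}
\end{equation}
They converge weakly to $m_E$ when $N\to\infty$ and $\lambda\to E$.}

\emph{Proof.} By translation invariance, the left side equals $N\av{\sum_\alpha\psi_\alpha(0)^2f(\lambda_\alpha,v_\alpha)}$. Freeze all variables except $p_0$. Let $G$ be the resolvent at $\lambda$ of the open chain $1,\dots,N-1$. The solution of $(L-\lambda)\psi=0$ away from the origin with $\psi(0)=1$ is
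\[
\psi(j)=-a_0G(1,j)-a_{-1}G(N-1,j).
\]
Define $p^*(\lambda)$ and $v^*(\lambda)$ from it as in Eq.~(\ref{star}). Apart from finitely many values of $p_0$, the eigenvalues with $\psi_\alpha(0)\ne0$ are the roots of $p^*(\lambda)=p_0$. Moreover $dp^*/d\lambda=\|\psi\|^2=\psi_\alpha(0)^{-2}$. Changing variable from $p_0$ to $\lambda$ on each branch gives Eq.~(\ref{kac}), with $m_{N,\lambda}$ defined as in Eq.~(\ref{mE}).

By Lemma 1, $\av{|\psi(j)|^{1/3}}\le Ce^{-c|j|}$, where $|j|$ is the distance from the origin. Since $|v^*|\le\sum_j|u_j|\min(1,\psi(j)^2)$, all moments of $v^*$ are bounded.

Now take the variables of the ring from the $N$ sites of the infinite chain nearest to the origin. Fix $j$. By Lemma 1 and Eq.~(\ref{resolvent}), $\psi(j)-\psi^{(n)}(j)$ is exponentially small, uniformly in $\lambda$ and $N>4n$. So is $\psi^{(n+1)}(j)-\psi^{(n)}(j)$. Thus $\psi^{(n)}$ converges almost surely, and its limit obeys the same decay bound.

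Each $\psi^{(n)}$ is almost surely continuous at $\lambda=E$. Hence every $\psi(j)$ converges in probability as $N\to\infty$ and $\lambda\to E$. By the decay bound, so do $p^*$ and $v^*$. \hfill$\square$

\medskip
In particular, the mean density of eigenvalues converges to $\rho$ locally uniformly. Recall the Efron-Stein inequality \cite{es},
\begin{equation}
\Var Y\le\tfrac12\sum_j\av{(\delta_jY)^2},
\label{es}
\end{equation}
where $\delta_jY$ is the change in $Y$ when the initial pair $(r_j,p_j)$ is resampled. Resampling changes $L(0)$ by a matrix of rank at most two, so $\Var\cN(E,0)\le CN$. Since also $\av{\mathrm{tr}\,L^2}\le CN$, the empirical DOS converges to $\rho$ in probability.

Reflection of the chain preserves the Gibbs state and reverses the sign of $U$, so $m_E$ is even. Suppose next that $\sigma(E)=0$, so that $v^*=0$ almost surely. When $|p_{\pm1}|\to\infty$ with the other variables fixed, $\psi(\pm1)\to0$ while the ratios $\psi(\pm j)/\psi(\pm1)$, $j\ge1$, stay fixed. Thus $v^*\to u_0$. It follows that $u_0=0$ almost surely, so $w$ is constant and the perturbation is trivial.

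For Eq.~(\ref{weak}), note that the constants in Lemma 1 are uniform as $\varepsilon\to0$, because $\av{\|\cK R_a\cK\|}$ converges to its Toda value. Therefore $\varphi(p^*)|v^*/\varepsilon|$ is approximated in $L^1$, uniformly in $\varepsilon$, by functions of finitely many sites with bounded second moments. Their averages converge to the Toda ones. The argument just given for $\sigma$ shows that $\sigma_1>0$.

\section{Locality}
Times are now restricted to a fixed interval $|t|\le t_0$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-q})$ for every $q$. Three preliminary facts are needed.

\medskip\noindent\emph{(i) Propagation. Suppose that two Gibbs-distributed rings, possibly of different sizes, have the same initial data within distance $n$ of a site $k$. Then, w.o.p., their values of $a_k$ and $p_k$ differ by at most $e^{-n}$ for all $|t|\le t_0$.}

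As in Ref.~\cite{lll}, use stationarity together with $\sup_t|f|\le|f(0)|+\int|\dot f|\,dt$. This shows that $\sup_t[M(r_j)+|p_j|]$ has all moments bounded. The same then holds for the suprema of the entries of $L$, $\dot L$, $\ddot L$ and $U$.

W.o.p., therefore, $M(r_j)+|p_j|\le n^{1/(2\kappa)}$ in both rings for $|j-k|\le n$. Since $M$ is convex, $|\Phi''|\le C\sqrt n$ between the two solutions. Let $e_i(t)$ be the largest difference between their coordinates on $|j-k|\le i$. For $i<n$, Eqs.~(\ref{eom}) give $e_i(t)\le C\sqrt n\,|\int_0^te_{i+1}|$. Iteration yields $e_0\le C\sqrt n\,(Ct_0\sqrt n)^n/n!$, which implies the claim.

\medskip\noindent\emph{(ii) Stability. Let $A$ be a principal submatrix of a Gibbs-distributed $L$, and let $d_k>0$. Outside an event of probability $C(\sum_kd_k^{1/6})^2$, the number of eigenvalues below $E$ is the same for all symmetric $A'$ with the band structure of $A$ and $|A'_{kl}-A_{kl}|\le\min(d_k,d_l)$.}

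Write $A'-A=d^{1/2}Qd^{1/2}$, with $d=\mathrm{diag}(d_k)$ and $\|Q\|\le3$. By Eq.~(\ref{apriori}),
\[
\av{\|d^{1/2}Gd^{1/2}\|^{1/3}}\le C\Big(\sum_kd_k^{1/6}\Big)^2 .
\]
If this norm is below $1/3$, then $A-E+s(A'-A)$ is invertible for $0\le s\le1$, and no eigenvalue crosses $E$.

\medskip
For the third fact, take a ring with at least $10n$ sites. Let $\Lambda_0\subset\Lambda$ be the arcs of radii $n$ and $2n$ around a site $j$, and let $L_\Lambda$ be the restriction of $L$ to $\Lambda$. For $A=L$ or $L_\Lambda$, let $Z(A)$ be the decrease in the number of eigenvalues below $E$ when the sites of $\Lambda_0$ are deleted. By interlacing, $0\le Z\le2n+1$.

\medskip\noindent\emph{(iii) Local counting. W.o.p., $Z(L)=Z(L_\Lambda)$.}

By additivity of the inertia, $Z(L)$ is the number of negative eigenvalues of the Schur complement $S$ of $L-E$ on $\Lambda_0$. The same holds for $Z(L_\Lambda)$ and the corresponding $S_\Lambda$. These two matrices differ only in their four corner entries. The differences are exponentially small, by Eq.~(\ref{resolvent}) on the diagonal and by Lemma 1 off it. Also, $S^{-1}$ is a block of $(L-E)^{-1}$, so $\av{\|S^{-1}\|^{1/3}}\le Cn^2$. Thus $\|S^{-1}\|\,\|S-S_\Lambda\|<1$ w.o.p., and the inertias agree.

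\medskip
Now cut the ring into arcs $b$ of lengths $\ell_b\in[\ell,2\ell]$. Close each arc into a ring and let it evolve by Eqs.~(\ref{eom}) from the same initial data. These small rings are independent and stationary. For fixed $x,\tau$ and $0<\eta\le1$, let
\begin{equation}
X=\cN(E+\eta x,\eta\tau)-\cN(E,0),
\label{X}
\end{equation}
and let $X_b$ be the same quantity for the ring $b$.

\medskip\noindent\textbf{Lemma 3.}
\emph{For every $q$, all large $\ell$ and all $N\ge\ell$,}
\begin{equation}
\Var\Big(X-\sum_bX_b\Big)\le C_qN\big(\eta\,\ell^{-1/6}+\ell^{-q}\big).
\label{decouple}
\end{equation}

\emph{Proof.} Take $n=\lfloor\ell^{1/6}\rfloor$. In any one of the rings, resample the site $j$ and call $L'(t)$ the new solution. Both $L(t)$ and $L'(t)$ are Gibbs distributed.

Apply (i) at every site $k\notin\Lambda_0$, with radius $\mathrm{dist}(k,j)-1$, and sum the failure probabilities. W.o.p., the restrictions of $L(t)$ and $L'(t)$ to the complement of $\Lambda_0$ satisfy the condition in (ii) with $d_k=e^{2-\mathrm{dist}(k,j)}$. They therefore have the same count. By (iii), for any fixed energy $E'$ and time $t$, w.o.p.
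\begin{equation}
\delta_j\cN(E',t)=Z(L'_\Lambda(t))-Z(L_\Lambda(t)),
\label{local}
\end{equation}
with $Z$ evaluated at $E'$.

The same argument applies to every $n$ up to one tenth of the size of the ring, and gives $|\delta_j\cN|\le2n+1$ w.o.p. Hence all moments of $\delta_j\cN$ are bounded. By the Cauchy-Schwarz inequality, the exceptional events then contribute $O(\ell^{-q})$ to each term of Eq.~(\ref{es}).

Suppose that $j$ is farther than $4n$ from the ends of its arc $b$. By (i), the matrices $L_\Lambda(t)$ of the large and the small ring differ w.o.p. by at most $3e^{-n}$ in norm, and so do the matrices $L'_\Lambda(t)$. By the Wegner bound, the right sides of Eq.~(\ref{local}) for the two rings coincide w.o.p. Thus $\delta_jX=\delta_jX_b$ w.o.p., and the other small rings are unaffected.

There remain $O(Nn/\ell)$ sites near the cuts. In either ring, $\|L_\Lambda(\eta\tau)-L_\Lambda(0)\|\le C\eta n$ w.o.p., and likewise for $L'_\Lambda$. Then $\delta_jX$, or $\delta_jX_b$, vanishes unless one of the four matrices entering Eq.~(\ref{local}) at time zero has an eigenvalue within $C\eta n$ of $E$. This has probability at most $C\eta n^2$, and the change is at most $Cn$. Each such site thus contributes at most $C\eta n^4$ to Eq.~(\ref{es}). The total is $CN\eta n^5/\ell\le CN\eta\ell^{-1/6}$. \hfill$\square$

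\section{Small rings}
Choose $\ell=\lceil\eta^{-1/100}\rceil$. The right side of Eq.~(\ref{decouple}) is then $o(N\eta)$ as $\eta\to0$, uniformly in $N\ge1/\eta$. Fix finitely many pairs $(x_i,\tau_i)$, and regard $X$ and $X_b$ as vectors with one component for each pair. A freely moving level would contribute the vector $\chi$ with components
\[
\chi_i(x,v)=\mathbf 1(x+v\tau_i\le x_i)-\mathbf 1(x\le0).
\]

\medskip\noindent\textbf{Lemma 4.}
\emph{Let $F$ be a function on integer vectors with $F(0)=0$ and at most quartic growth. As $\eta\to0$, uniformly in $\ell_b\in[\ell,2\ell]$,}
\begin{equation}
\av{F(X_b)}=\ell_b\eta\Big[\int F(\chi)\,dx\,m_E(dv)+o(1)\Big].
\label{small}
\end{equation}

\emph{Proof.} All matrices refer to the ring $b$, at time zero unless stated otherwise. Consider three conditions.
\begin{enumerate}
\item The norms of $L,\dot L,\ddot L,U$ are at most $\ell$ for $|t|\le1$. This fails with probability $O(\eta^q)$ for every $q$.
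\item At most one eigenvalue lies within $\eta^{2/3}$ of $E$. By Eq.~(\ref{wegner}), this fails with probability $O(\ell^2\eta^{4/3})$.
\item No $\lambda_\alpha+\eta\tau_iv_\alpha$ lies within $\eta^{5/4}$ of $E+\eta x_i$. This fails with probability $O(\ell^{3/2}\eta^{5/4})$.
\end{enumerate}
For the last bound, note that the mean momentum is independent of the relative momenta and the stretches, and has density at most $C\sqrt\ell$. It shifts all eigenvalues rigidly and leaves the $v_\alpha$ unchanged.

Assume the three conditions and let $t=\eta\tau_i$. Equation (\ref{lax}) and Taylor's formula give
\[
e^{-tB}L(t)e^{tB}=L+tU+O(\eta^2\ell^3).
\]
Each eigenvalue thus moves by $O(\eta\ell)$. Those farther than $\eta^{3/4}$ from $E$ contribute neither to $X_b$ nor to the sum in Eq.~(\ref{one}) below. An eigenvalue within that distance is isolated by at least $\eta^{2/3}/2$. Perturbation theory then gives
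\[
\lambda_\alpha(t)=\lambda_\alpha+tv_\alpha+O(\eta^{4/3}\ell^2),
\]
and this error is $o(\eta^{5/4})$. By condition 3,
\begin{equation}
F(X_b)=\sum_\alpha F\big(\chi((\lambda_\alpha-E)/\eta,\,v_\alpha)\big),
\label{one}
\end{equation}
with at most one nonzero term.

If a condition fails, both sides of Eq.~(\ref{one}) are still $O(\ell^4)$. Their averages therefore differ by $O(\ell^6\eta^{5/4})=o(\eta)$. By Lemma 2, the right side has the average
\[
\ell_b\eta\int dx\int F(\chi(x,v))\,m_{\ell_b,E+\eta x}(dv).
\]
For all but countably many $x$, the jumps of the integrand avoid the atoms of $m_E$, so the inner integral converges. It is bounded by $C/(1+x^2)$, because $\chi=0$ unless $|x|\le C(1+|v|)$. Dominated convergence gives Eq.~(\ref{small}). \hfill$\square$

\section{Scaling limits}
\emph{Proof of Theorem 1.} Take $\eta=1/N$. By stationarity and Lemma 2, the $i$th components of $\av X$ and $\sum_b\av{X_b}$ both tend to $\rho x_i$. By Lemma 3, $X-\sum_bX_b\to0$ in $L^2$. Independence and Lemma 4, with $F(z)=e^{i\xi\cdot z}-1$, then give
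\[
\av{e^{i\xi\cdot X}}\to\exp\int(e^{i\xi\cdot\chi}-1)\,dx\,m_E(dv).
\]
This is the characteristic function of the sum of $\chi$ over the Poisson lines. Now $y^N_k(\tau_i)\le x_i$ holds exactly when $X_i\ge k$. In the hard-point gas, $y_k(\tau_i)\le x_i$ holds exactly when $\sum\chi_i\ge k$. Hence the finite-dimensional distributions converge.

It remains to prove tightness. The paths are Lipschitz, with derivative $v_{\alpha+k}$ at almost every time. Stationarity and Lemma 2 give
\[
\Big\langle\int_0^{\tau_0}\sum_k\Big(\frac{dy^N_k}{d\tau}\Big)^2\mathbf 1(|y_k^N|\le R)\,d\tau\Big\rangle\le CR\tau_0 .
\]
A path that goes from $[-R/2,R/2]$ to $\pm R$ contributes at least $R^2/(4\tau_0)$ to the integral. Such a path exists with probability $O(\tau_0^2/R)$. For paths that stay in $[-R,R]$, the same integral controls the H\"older-$\frac12$ norm. The initial points are tight, so the Arzel\`a-Ascoli theorem applies. \hfill$\square$

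\medskip
\emph{Proof of Theorem 2.} Let $J(t)=\cN(E,t)-\cN(E,0)$ be the net flux of levels through $E$. By stationarity it has mean zero in every ring. For $x_i=0$ and $\tau_i\ge0$,
\[
\int\chi_i\chi_j\,dx\,m_E(dv)=\sigma\min(\tau_i,\tau_j).
\]
In case (a), Lemma 4 shows that $\sum_bX_b/\sqrt{N\eta}$ has this limiting covariance. It also shows that the fourth moments of its terms add up to $O(1/(N\eta))$. By Lyapunov's central limit theorem and Lemma 3, $J(\eta\tau)/\sqrt{N\eta}$ converges to a Brownian motion of variance $\sigma\tau$.

In case (b), take $\eta=1$ and keep $\ell$ fixed, with all arcs but one of length exactly $\ell$. Let $Y_N$ be a finite linear combination of values of $J$ in a ring of size $N$, and let $s_N^2=\Var Y_N/N$. Lemma 3 gives
\[
\limsup_{N\to\infty}|s_N-s_\ell|\le C\ell^{-1/12},
\]
so $s_N$ converges. Apply the central limit theorem to the small rings, and then let $\ell\to\infty$ in Lemma 3. It follows that $J/\sqrt N$ converges to a centered Gaussian process, together with its covariances. The increments are stationary. The variance is $\sigma t+o(t)$, because Lemmas 3 and 4 give $\Var J(t)=Nt[\sigma+o(1)]$ as $t\downarrow0$, uniformly in $N\ge1/t$.

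The passage from the flux to the tagged eigenvalue follows Harris \cite{harris}. One has $\lambda_\alpha(t)\le E+y$ exactly when
\[
\cN(E+y,t)-\cN(E,t)\ge-J(t).
\]
Put $y=z\sqrt{\eta/N}$. By Lemma 2, the left side has mean $[\rho z+o(1)]\sqrt{N\eta}$. Its variance is $O(N|y|)=o(N\eta)$, by stationarity and Lemmas 3 and 4 with $|y|$ in place of $\eta$. Using a finite grid of values of $z$, one obtains
\[
\sqrt{N/\eta}\,[\lambda_\alpha(\eta\tau)-E]+\frac{J(\eta\tau)}{\rho\sqrt{N\eta}}\to0
\]
in probability. Finally, $\lambda_\alpha(0)-E$ is of order $1/N$ by Theorem 1. This proves (a) and (b). \hfill$\square$

\section{Toda actions}
\emph{Proof of Theorem 3.} As $N\to\infty$ and $\lambda\to E$,
\[
\frac1N\log|\Delta(\lambda)-2|=\frac1N\sum_k\log|\lambda-\lambda_k|-\frac1N\sum_j\log a_j
\]
tends to $\gamma(E)$ in $L^1$. Indeed, the empirical DOS converges, the Wegner bound controls the singularity of the logarithm, and $\av{\mathrm{tr}\,L^2}\le CN$ controls its tails. The open chain has the same limiting DOS, and for it $|G_N(1,N)|=\prod_{j<N}a_j/|\det(L-E)|$. Thus $-N^{-1}\log|G_N(1,N)|\to\gamma$, and Lemma 1 gives $\gamma>0$.

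Extend the integrand of Eq.~(\ref{action}) by zero outside the gaps. It then equals $\max(0,\log|\Delta-2|)+O(1)$. Divided by $N$ and evaluated at $\lambda=E+x/N$, it tends to $\gamma$ in $L^1$, jointly over the randomness and bounded intervals of $x$. By stationarity this holds at each time $\tau/N$. In particular, the set of such $x$ where it vanishes has length tending to zero. Integration from $y_0^N(\tau)$ to $y_1^N(\tau)$ and Theorem 1 give the limits of the gap and of the action.

It remains to study $g(\tau)$ in the hard-point gas when $\sigma>0$. At time $\tau$ the lines form a Poisson process $z_i$ of density $\rho$, numbered so that $z_0\le0<z_1$. The spacings $s_i=z_{i+1}-z_i$, $i\neq0$, are independent exponentials. One has $g(\tau)=s_K$, where $K$ is the net number of lines that have crossed the origin upwards. It has mean zero and variance $\sigma\tau$.

Let $R=\tau^{2/3}$, and condition on the lines that lie within $R$ of the origin at time $0$ or at time $\tau$. With probability tending to one, these lines determine $g(0)$ and all $s_i$ with $|i|\le\rho R/2$, and $|K|\le\rho R/4$. The other lines add to $K$ an independent difference of two Poisson variables, whose means add up to at least $\sigma\tau-4\rho R$. A unit shift therefore changes the conditional law of $K$ by $O(\tau^{-1/2})$ in total variation. With $h=\lfloor\tau^{1/4}\rfloor$ and bounded $f_1,f_2$, it follows that
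\[
\av{f_1(g(0))f_2(s_K)}=\Big\langle f_1(g(0))\,\frac1h\sum_{i=1}^hf_2(s_{K+i})\Big\rangle+o(1).
\]
Consider all averages of $f_2$ over $h$ consecutive spacings with $|i|\le\rho R/2$. By Hoeffding's inequality and a union bound, they converge uniformly in probability to the mean of $f_2$ under the exponential law. The right side thus factorizes in the limit. \hfill$\square$

\section{Density of states}
\emph{Proof of Theorem 4.} The convergence of the DOS was shown after Lemma 2. Give the two chains the same momenta, and couple their stretches independently, so that each pair differs with probability equal to the total variation distance. Changing one $a_j$ adds a matrix with one positive and one negative eigenvalue, and so changes $\cN$ by at most one. This gives the bound in (a).

The moments of $\rho$ are $\mu_k=\av{(L^k)_{00}}$. Let $T=1/\beta$ and $A_k=\av{a_0^{2k}}$. Counting closed walks shows that $\mu_{2k}$ equals $2A_k$ plus a polynomial in $T,A_1,\dots,A_{k-1}$. At given $T$, the DOS thus determines all the $A_k$. For Toda, $a_0^2$ has a Gamma law, which is determined by its moments. Hence $\rho=\rho_{th}$ forces $\nu=\nu_{th}$, and $\Phi-e^{-r}$ is affine.

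For (b), the same counting gives
\begin{align*}
\mu_2&=T+2A_1,\\
\mu_4&=3T^2+8TA_1+2A_2+4A_1^2,\\
\mu_6&=15T^3+42T^2A_1+T(18A_2+30A_1^2)\\
&\quad+2A_3+12A_1A_2+6A_1^3 .
\end{align*}
For Toda, $A_k=T^k(\theta)_k$, where $\theta$ is the pressure divided by $T$ and $(\theta)_k$ is the rising factorial. Therefore
\begin{align*}
\mu_2^{th}&=T(1+2\theta),\\
\mu_4^{th}&=T^2(3+10\theta+6\theta^2),\\
\mu_6^{th}&=T^3(15+64\theta+66\theta^2+20\theta^3).
\end{align*}
The ratio $\mu_4^{th}/(\mu_2^{th})^2$ has a strictly negative derivative in $\theta$. These two moments thus determine $(T,\theta)$ uniquely and smoothly.

For Morse at $T=1$, $\nu$ is the Toda law with $\theta=P$, reweighted by $e^{2\varepsilon a}$. With $\varepsilon'=\varepsilon\,\Gamma(P+\frac12)/\Gamma(P)$,
\[
A_k=(P)_k+2\varepsilon'\big[(P+\tfrac12)_k-(P)_k\big]+O(\varepsilon^2).
\]
Substitution shows that $\mu=(\mu_2,\mu_4,\mu_6)$ changes, to first order, by
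\[
\varepsilon'\big[\partial_\theta\mu^{th}+(0,\,1,\,\tfrac{25}2+9P)\big].
\]
The first term is tangent to the thermal family. The tangent direction that keeps $\mu_2$ fixed is
\[
\big[\partial_T-(P+\tfrac12)\partial_\theta\big]\mu^{th}=(0,\,1+4P,\,13+62P+36P^2).
\]
After matching $\mu_4$, the sixth moments differ by
\[
\varepsilon'\Big[\frac{25}2+9P-\frac{13+62P+36P^2}{1+4P}\Big]+O(\varepsilon^2),
\]
which is Eq.~(\ref{mismatch}). \hfill$\square$

\section{Conclusions}
Although its equations are not closed, Lax dynamics has an autonomous limit on the scale of the level spacing. Level repulsion reduces there to contact collisions, and the invariant measure is Poissonian. This gives a precise form to the universality suggested in Ref.~\cite{lepri}: the limit is a hard-point gas for every admissible potential, which enters only through the measure $m_E$. The DOS, by contrast, does depend on the perturbation.

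The results also separate two kinds of Toda integrals. Traces of fixed powers of $L$ remain slow as $N$ grows \cite{gmmp}, whereas a single action or gap is renewed in a time of order $1/(N|\varepsilon|)$. This does not conflict with the slow evolution of averaged gap profiles \cite{goldfriend}. It does mean that a reduced description at fixed temperature must use variables averaged over many levels.

The theorems concern equilibrium data and bounded times, with $N\to\infty$ taken at fixed temperature and perturbation. The relaxation of a nonthermal DOS on the much longer kinetic time scale is not addressed here.

\end{document}
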